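\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct proof of strong and barycentric isoperimetric inequalities]
{A direct proof of the strong and barycentric isoperimetric inequalities
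in capillarity problems and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carazzato, Pascale and Pozzetta upgraded the quantitative isoperimetric
inequalities for the capillarity functional in a half-space, and for the
relative perimeter in piecewise $C^2$ convex cones, to strong and barycentric
forms. We give one short proof for both problems. It also covers arbitrary
convex cones and gives the optimal dependence on the diameter.

We show that, about any admissible center, the oscillation of the normal is
bounded by the deficit plus the squared volume of the symmetric difference with
the optimal set. This follows from the divergence theorem and from the Sobolev
inequality in the cone, applied after a radial change of variables. As in the
original proof, the known estimate for the Fraenkel asymmetry is an input. No
selection principle, regularity theory, Fuglede expansion or compactness
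argument is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantitative isoperimetric inequality bounds the distance of a set from the
isoperimetric sets by its perimeter deficit. In $\R^n$, following the work of
Fuglede \cite{Fug89} on nearly spherical sets, Fusco, Maggi and Pratelli
\cite{FMP08} proved the optimal bound for the Fraenkel asymmetry:
\begin{equation}\label{eq:FMP}
 \inf_{z\in\R^n}|E\Delta B_1(z)|^2\le C(n)\,[P(E)-P(B_1)]
 \qquad\text{if }|E|=|B_1|.
\end{equation}
Other proofs were given in \cite{FiMP10,CL12}. This inequality has been refined
in two directions. In the \emph{strong form}, due to Fusco and Julin
\cite{FJ14}, the left-hand side is replaced by the oscillation asymmetry
\[
 \inf_{z\in\R^n}\int_{\partial^*E}\Big|\nu_E(x)-\frac{x-z}{|x-z|}\Big|^2\de\Hn(x).
\]
Anisotropic versions are in \cite{Neu16}, and Hensel and Laux \cite{HL26}
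recently found a proof that avoids regularity theory. In the \emph{barycentric
form} \cite{BCH23,GP24}, the point $z$ in \eqref{eq:FMP} is the barycenter of
$E$, and the constant then depends on the diameter of $E$.

Carazzato, Pascale and Pozzetta \cite{CPP25} obtained both refinements at once
for capillarity problems and for convex cones. The purpose of this note is to
give a short proof of their two main theorems, in a somewhat stronger form.

\medskip

Let $H:=\{x_n\ge0\}$ and $\lambda\in(-1,1)$. The capillarity energy of
$E\subset H$ is
\[
 P_\lambda(E):=P(E,\{x_n>0\})-\lambda\Hn(\partial^*E\cap\partial H).
\]
At fixed volume it is minimized by horizontal translates of dilations of
$B^\lambda:=B_1(-\lambda e_n)\cap H$, see \cite[Chapter 19]{Mag12}. The analogue
of \eqref{eq:FMP} was proved in \cite{PP24,KS24}. The following statement
contains \cite[Theorem 1.1]{CPP25}.

\begin{theorem}[Strong and barycentric inequalities in capillarity problems]
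\label{thm:cap}
For $n\ge2$ and $\lambda\in(-1,1)$ there is $C=C(n,\lambda)$ with the following
property. Let $E\subset H$ have finite perimeter and $|E|=|B^\lambda|$, and put
$\delta:=P_\lambda(E)-P_\lambda(B^\lambda)$. Then
\[
 \inf_{z\in\R^{n-1}}\int_{\partial^*E\cap\{x_n>0\}}
 \Big|\nu_E(x)-\frac{x-(z,-\lambda)}{|x-(z,-\lambda)|}\Big|^2\de\Hn(x)\le C\delta.
\]
If the projection of $E$ onto $\partial H$ has diameter at most $d$, and
$b:=\frac1{|E|}\int_E(x_1,\dots,x_{n-1})\de x$, then
\[
 |E\Delta(B^\lambda+(b,0))|^2+\int_{\partial^*E\cap\{x_n>0\}}
 \Big|\nu_E(x)-\frac{x-(b,-\lambda)}{|x-(b,-\lambda)|}\Big|^2\de\Hn(x)
 \le C(1+d)^{\frac{n-1}n}\delta.
\]
\end{theorem}

The dependence on $d$ was left undetermined in \cite{CPP25}. The power
$\frac{n-1}{n}$ is optimal, see Section~\ref{sec:sharp}.

\medskip

Next, let $\cone\subset\R^n$ be a closed convex cone with vertex at the origin
and non-empty interior. After a rotation, $\cone=\R^m\times\widetilde\cone$, where
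$0\le m\le n$ and $\widetilde\cone$ contains no line. Lions and Pacella
\cite{LP90} showed that $B_1\cap\cone$ minimizes the relative perimeter
$P(\cdot,\inte\cone)$ at fixed volume, and Figalli and Indrei \cite{FI13} proved
the analogue of \eqref{eq:FMP}. The following statement contains
\cite[Theorem 1.2]{CPP25}.

\begin{theorem}[Strong and barycentric inequalities in cones]\label{thm:cone}
For $n\ge2$ and every cone $\cone=\R^m\times\widetilde\cone$ as above there is
$C=C(\cone)$ with the following property. Let $E\subset\cone$ have finite
perimeter and $|E|=|B_1\cap\cone|$, and put
$\delta:=P(E,\inte\cone)-P(B_1\cap\cone,\inte\cone)$. Then
\[
 \inf_{z\in\R^m}\int_{\partial^*E\cap\inte\cone}
 \Big|\nu_E(x)-\frac{x-(z,0)}{|x-(z,0)|}\Big|^2\de\Hn(x)\le C\delta.
\]
If the projection of $E$ onto $\R^m$ has diameter at most $d$, and
$b:=\frac1{|E|}\int_E(x_1,\dots,x_m)\de x$, then
\[
 |E\Delta((B_1\cap\cone)+(b,0))|^2+\int_{\partial^*E\cap\inte\cone}
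 \Big|\nu_E(x)-\frac{x-(b,0)}{|x-(b,0)|}\Big|^2\de\Hn(x)
 \le C(1+d)^{\frac{n-1}n}\delta.
\]
\end{theorem}

In \cite{CPP25} the cone is required to be piecewise $C^2$, and the constant
involves an $\varepsilon$-regularity threshold. Here no smoothness is assumed,
and $C$ depends only on $n$, on a lower bound for $|B_1\cap\cone|$, and on the
constant of \cite{FI13}.

\begin{remark}[Further consequences]
The diameter-free inequalities of \cite{CPP25}, centered at a truncated
barycenter, are recovered in Corollary~\ref{cor:trunc}. For $\cone=\R^n$,
Theorem~\ref{thm:cone} derives the Fusco--Julin inequality from
\eqref{eq:FMP}. In that case it also gives the optimal power of the diameter in
the barycentric inequality, which was asked for in \cite[Remark 2.5]{GP24}.
\end{remark}

\subsection{Strategy of the proof and relation to earlier work}

The proof in \cite{CPP25} has two parts. A Fuglede-type expansion handles $C^1$
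graphs. A selection principle then reduces the general case to graphs, by means
of Ekeland's principle, density estimates and the boundary regularity theorems
of \cite{DPM15,EL22}. Both parts use the estimates for the Fraenkel asymmetry
from \cite{PP24,KS24,FI13}.

We also quote those estimates (Theorem~\ref{thm:Fraenkel}), together with the
isoperimetric inequality in convex cones (Theorem~\ref{thm:Sobolev}). No result
proved in \cite{CPP25} is used. Both parts of that proof are replaced by one
inequality, valid for every competitor $E$. If $K$ is the optimal set and
$\mu^2(E,0)$ is the oscillation of $\nu_E$ about the center of $K$, then
\begin{equation}\label{eq:intro}
 \mu^2(E,0)\le C\big(\delta+|E\Delta K|^2\big).
\end{equation}
Thus any center that is good for the Fraenkel asymmetry is good for the
oscillation. To prove \eqref{eq:intro} we use a truncated distance $h$ from the
free boundary of $K$, and an excess $S$ that dominates $\mu^2(E,0)$. There are
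two steps.
\begin{description}
 \item[(Calibration)] The divergence theorem gives
 $S\le C\big(\delta+\int_{E\Delta K}h\big)$.
 \item[(Change of variables)] The map $x\mapsto hx$ outside $K$, and the map
 $x\mapsto x/h$ inside $K$, turn the ordinary Sobolev inequality into
 $\int_{E\Delta K}h^{\frac{n+1}{n-1}}\le CS^{\frac n{n-1}}$.
\end{description}
H\"older's inequality then gives
$S\le C\delta+C|E\Delta K|^{\frac2{n+1}}S^{\frac n{n+1}}$, and \eqref{eq:intro}
follows.

The first step adapts known ideas. Writing the oscillation as perimeter minus a
volume integral goes back to \cite{FJ14}, and to \cite{Neu16} for anisotropic
perimeters. The damped vector field we use is a variant of the quantitative
calibration of Hensel and Laux \cite{HL26}. For the anisotropic view of
capillarity see \cite{KS24}. The idea of controlling a lower order term by
interpolating with the Fraenkel asymmetry appears, for $C^1$ graphs, in
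\cite[Proposition 1.9]{Neu16} and in \cite{CPP25}.

The second step appears to be new, and it is what makes this interpolation
possible for arbitrary sets. Its exponent was suggested by Serre's determinant
inequality \cite{Ser18} for a tensor with eigenvalues $h^2,h,\dots,h$, although
that inequality is not used. The closest results we know of concern the ball in
$\R^n$. Hensel and Laux absorb the volume term by slicing, approximating by
graphs and expanding in spherical harmonics; in exchange they do not need
\eqref{eq:FMP}. Figalli and Zhang \cite{FZ26} prove a related spectral estimate
in $BV$, and their Lemma 2.2 gives \eqref{eq:intro} with the exponent
$\frac{n-1}n$ in place of $2$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:strong} puts the two problems in a common setting, proves
\eqref{eq:intro}, and deduces the strong inequalities. Section~\ref{sec:bar}
treats the barycentric inequalities and their sharpness.
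Appendix~\ref{sec:app} records two classical tools.

\section{Strong quantitative inequalities for capillarity problems and cones}
\label{sec:strong}

\noindent\textbf{List of symbols.}
\begin{itemize}
 \item $B_r(x)$ is the open ball of radius $r$ about $x$, and $B_r:=B_r(0)$.
 \item $\partial^*E$ is the reduced boundary of $E$, and $\nu_E$ is its outer
 unit normal. Integrals over $\partial^*E$ are taken with respect to $\Hn$.
 \item $c,L,\Omega,K,\delta,\mu$ and $\gamma,Y,N,h,S$ are defined in
 Section~\ref{sec:setting}.
 \item $C$ is a positive constant that may vary between occurrences. It depends
 only on $n\ge2$, on $\lambda$, and on a lower bound for $|B_1\cap\cone|$. Once
 Theorem~\ref{thm:Fraenkel} has been applied to choose a center, it may also
 depend on the constant $C_F$ of that theorem.
\end{itemize}

\subsection{Sets of finite perimeter}

The facts we need can be found in \cite{Mag12}. If $E$ has finite perimeter and
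finite measure, the Gauss--Green formula
$\int_E\dive Z=\int_{\partial^*E}\scal Z{\nu_E}$ holds for every bounded $C^1$
field $Z$ with bounded gradient. If moreover $E\subset\cone$, then $\nu_E$ is the
outer normal of $\cone$ at $\Hn$-a.e.\ point of $\partial^*E\cap\partial\cone$.
Since $\cone$ is a cone, this gives
\begin{equation}\label{eq:tangent}
 \scal x{\nu_E(x)}=0\qquad\text{for $\Hn$-a.e. }x\in\partial^*E\cap\partial\cone.
\end{equation}

\subsection{A common setting and related asymmetry indexes}\label{sec:setting}

We fix a cone $\cone=\R^m\times\widetilde\cone$ and a vector $c$ with $|c|<1$ in
one of two ways:
\begin{itemize}
 \item[(a)] capillarity: $\cone=H$, $m=n-1$ and $c=-\lambda e_n$;
 \item[(b)] cones: $\cone$ is as in Theorem~\ref{thm:cone}, $\lambda=0$ and $c=0$.
\end{itemize}
Put
\[
 L:=\R^m\times\{0\},\qquad \Omega:=(\inte\cone)\setminus\{0\},\qquad
 K:=B_1(c)\cap\cone.
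\]
Removing the origin has an effect only if $\cone=\R^n$, and it changes no
perimeter. Note that $c\perp L$ and $\cone+L=\cone$.

\begin{definition}[Deficit and oscillation]
A \emph{competitor} is a set $E\subset\cone$ of finite perimeter with $|E|=|K|$.
For a competitor $E$ and $z\in L$ we set
\begin{gather*}
 \mathcal P(E):=\int_{\partial^*E\cap\Omega}\big(1+\scal c{\nu_E}\big),\qquad
 \delta(E):=\mathcal P(E)-\mathcal P(K),\\
 \mu^2(E,z):=\int_{\partial^*E\cap\Omega}\Big|\nu_E(x)-\frac{x-z-c}{|x-z-c|}\Big|^2.
\end{gather*}
\end{definition}

In case (b), $\mathcal P$ is the relative perimeter. In case (a), the
Gauss--Green formula for the constant field $e_n$ gives
$\Hn(\partial^*E\cap\partial H)=\int_{\partial^*E\cap\Omega}\scal{e_n}{\nu_E}$,
so $\mathcal P=P_\lambda$. Hence $\delta(E)\ge0$ is the deficit in
Theorems~\ref{thm:cap} and~\ref{thm:cone}, and $\mu^2$ is the integral appearing
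there. For $z\in L$ we have $\delta(E-z)=\delta(E)$ and
$\mu^2(E-z,0)=\mu^2(E,z)$.

The known estimate for the Fraenkel asymmetry is the following. Case (a) is in
\cite{PP24,KS24}. Case (b) is \cite[Theorem 1.2]{FI13}, or \eqref{eq:FMP} if
$\cone=\R^n$.

\begin{theorem}\label{thm:Fraenkel}
There is a constant $C_F$, depending on $n,\lambda$ in case \textup{(a)} and on
$\cone$ in case \textup{(b)}, such that for every competitor $E$ there is
$z\in L$ with $|E\Delta(K+z)|^2\le C_F\,\delta(E)$.
\end{theorem}

We use polar coordinates adapted to $K$. Let
$\gamma(x):=\inf\{t>0: x\in tB_1(c)\}$ be the gauge of $B_1(c)$. It is positively
$1$-homogeneous and smooth away from $0$, and $K=\{\gamma<1\}\cap\cone$. For
$x\ne0$ put
\[
 Y:=\frac x{\gamma},\qquad N:=Y-c,\qquad h:=1-\min\Big\{\gamma,\frac1\gamma\Big\}\in[0,1).
\]
If $c=0$, then simply $\gamma=|x|$ and $Y=N=x/|x|$. In general
$Y\in\partial B_1(c)$, and $N$ is the outer unit normal to the level set of
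$\gamma$ through $x$. Euler's identity and the bound
$\scal NY=1+\scal Nc\ge1-|c|$ give
\begin{equation}\label{eq:gauge}
 \nabla\gamma=\frac N{\scal NY},\qquad \scal{\nabla\gamma}Y=1,\qquad
 \dive Y=\frac{n-1}\gamma,\qquad |Y|+|\nabla\gamma|\le C.
\end{equation}
We write $h'$ for the derivative of $h$ with respect to $\gamma$. Thus $h'=-1$ on
$\{\gamma<1\}$ and $h'=(1-h)^2$ on $\{\gamma>1\}$, so that $|h'|\le1$.

\begin{definition}[Excess]
The excess of a competitor $E$ is the finite quantity
\[
 S(E):=\int_{\partial^*E\cap\Omega}\big(|\nu_E-N|^2+h^2\big)+\int_{E\Delta K}h\de x.
\]
\end{definition}

The excess dominates the oscillation about $z=0$. Indeed, $N$ is a unit vector,
so
\[
 \Big|N-\frac{x-c}{|x-c|}\Big|\le\min\{2,\,2|N-(x-c)|\}
 =2\min\{1,\,|Y|\,|1-\gamma|\}\le Ch,
\]
and therefore
\begin{equation}\label{eq:muS}
 \mu^2(E,0)\le C\,S(E).
\end{equation}

\subsection{Two estimates for the excess}

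\begin{lemma}[Calibration]\label{lem:calib}
Every competitor $E$ satisfies
\[
 S(E)\le C\Big(\delta(E)+\int_{E\Delta K}h\de x\Big).
\]
\end{lemma}

\begin{proof}
Let $Z:=(1-h^2)Y$. On $\{\gamma<1\}$ this field equals $(2-\gamma)x$, so it
extends to a bounded $C^1$ field on $\R^n$ with bounded gradient. By
\eqref{eq:gauge}, $\dive Z=(n-1)(1-h^2)/\gamma-2hh'$, that is,
\[
 \dive Z-(n-1)=
 \begin{cases}
  (n+1)h&\text{on }\{\gamma<1\},\\
  -(n-1)h(1+h-h^2)-2h(1-h)^2&\text{on }\{\gamma>1\}.
 \end{cases}
\]
In particular $|\dive Z-(n-1)|\le Ch$.

For a unit vector $\nu$ we have
$1+\scal{c-Y}\nu=1-\scal N\nu=\frac12|\nu-N|^2$. Hence
\[
 e(x,\nu):=1+\scal{c-Z(x)}\nu
 =h^2\big(1+\scal c\nu\big)+\frac{1-h^2}2|\nu-N|^2
 \ge\frac{1-|c|}8\big(|\nu-N|^2+h^2\big),
\]
where the inequality uses $|\nu-N|^2\le4$. Since $Z(x)$ is parallel to $x$, the
Gauss--Green formula and \eqref{eq:tangent} give
\[
 \int_{\partial^*E\cap\Omega}e(x,\nu_E)=\mathcal P(E)-\int_E\dive Z.
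\]
For $E=K$ the left-hand side vanishes, because $h=0$ and $\nu_K=N$ on
$\partial K\cap\Omega$. Subtracting this case and using $|E|=|K|$, we obtain
\[
 \int_{\partial^*E\cap\Omega}e(x,\nu_E)
 =\delta(E)+\int(\chi_K-\chi_E)\big(\dive Z-(n-1)\big)
 \le\delta(E)+C\int_{E\Delta K}h.
\]
Together with the lower bound for $e$, this proves the lemma.
\end{proof}

\begin{proposition}[Weighted Sobolev estimate]\label{prop:Sob}
Every competitor $E$ satisfies
\[
 \int_{E\Delta K}h^{\frac{n+1}{n-1}}\de x\le C\,S(E)^{\frac n{n-1}}.
\]
\end{proposition}

\begin{proof}
Let $U^+:=\Omega\cap\{\gamma>1\}$ and $U^-:=\Omega\cap\{\gamma<1\}$. Fix a sign,
and put $U:=U^\pm$ and $F:=(E\Delta K)\cap U$. Thus $F=E\cap U$ for the upper
sign, and $F=U\setminus E$ for the lower sign. It suffices to bound the integral
over $F$. On $U$ define
\[
 k:=h^{\pm1},\qquad \Psi(x):=k(x)\,x.
\]
Equivalently $\Psi=R(\gamma)Y$, with $R(\gamma)=\gamma-1$ on $U^+$ and
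$R(\gamma)=\gamma/(1-\gamma)$ on $U^-$. In both cases $\Psi$ is a smooth
diffeomorphism of $U$ onto $\Omega$, and $R'(\gamma)=k/h$. Since $k$ is constant
on the level sets of $\gamma$, and $Y$ is constant along rays,
\begin{equation}\label{eq:DPsi}
 D\Psi\,\tau=k\,\tau\quad\text{for }\tau\perp N,\qquad
 D\Psi\,Y=\frac kh\,Y,\qquad J:=\det D\Psi=\frac{k^n}h.
\end{equation}
Define $v:\Omega\to[0,\infty)$ by
\[
 v\circ\Psi=g\,\chi_F,\qquad\text{where}\quad g:=k^{1-n}h^2=h^{2\mp(n-1)}.
\]
Changing variables, we find
\begin{equation}\label{eq:norms}
 \int_\Omega v=\int_Fkh\le|F|<\infty,\qquad
 \int_\Omega v^{\frac n{n-1}}=\int_Fk^{-n}h^{\frac{2n}{n-1}}\,\frac{k^n}h
 =\int_Fh^{\frac{n+1}{n-1}}.
\end{equation}
By the Sobolev inequality \eqref{eq:Sobolev}, it remains to show that
$|Dv|(\Omega)\le C\,S(E)$.

Let $X\in C^1_c(\Omega;\R^n)$ with $|X|\le1$. Write $X\circ\Psi=\tau+aY$, where
$a:=\scal{X\circ\Psi}{\nabla\gamma}$. By \eqref{eq:gauge} we have $\tau\perp N$
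and $|\tau|+|a|\le C$. By \eqref{eq:DPsi}, the pull-back of $X$ is
\[
 \widetilde X:=J\,(D\Psi)^{-1}(X\circ\Psi)=k^{n-1}\Big(\frac\tau h+aY\Big)\in C^1_c(U;\R^n).
\]
Since $\nabla g=(2\mp(n-1))\,k^{1-n}hh'\,\nabla\gamma$, we get
\[
 g\widetilde X=h\tau+h^2aY,\qquad
 \scal{\nabla g}{\widetilde X}=(2\mp(n-1))\,a\,hh'.
\]
The Piola identity \eqref{eq:Piola} and the Gauss--Green formula now yield
\[
 \int_\Omega v\dive X=\int_Fg\dive\widetilde X
 =\pm\int_{\partial^*E\cap U}\scal{h\tau+h^2aY}{\nu_E}
 -(2\mp(n-1))\int_Fa\,hh'.
\]
Because $\tau\perp N$, we have $\scal\tau{\nu_E}=\scal\tau{\nu_E-N}$. Therefore
\[
 \int_\Omega v\dive X
 \le C\int_{\partial^*E\cap U}\big(h\,|\nu_E-N|+h^2\big)+C\int_Fh\le C\,S(E).
\]
Taking the supremum over $X$ completes the proof.
\end{proof}

\subsection{Proof of the strong quantitative inequalities}

\begin{theorem}[Inequality with a fixed center]\label{thm:key}
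Every competitor $E$ satisfies
\begin{equation}\label{eq:S}
 S(E)\le C\big(\delta(E)+|E\Delta K|^2\big).
\end{equation}
Consequently, for every $z\in L$,
\begin{equation}\label{eq:key}
 \mu^2(E,z)\le C\big(\delta(E)+|E\Delta(K+z)|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
By H\"older's inequality and Proposition~\ref{prop:Sob},
\[
 \int_{E\Delta K}h
 \le|E\Delta K|^{\frac2{n+1}}\Big(\int_{E\Delta K}h^{\frac{n+1}{n-1}}\Big)^{\frac{n-1}{n+1}}
 \le C\,|E\Delta K|^{\frac2{n+1}}\,S(E)^{\frac n{n+1}}.
\]
Inserting this in Lemma~\ref{lem:calib} and using Young's inequality, we get
\[
 S(E)\le C\,\delta(E)+\tfrac12S(E)+C\,|E\Delta K|^2.
\]
As $S(E)<\infty$, this proves \eqref{eq:S}. Applying \eqref{eq:muS} and
\eqref{eq:S} to $E-z$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorems~\ref{thm:cap} and~\ref{thm:cone}]
Apply \eqref{eq:key} at the point $z$ given by Theorem~\ref{thm:Fraenkel}.
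\end{proof}

\section{Strong quantitative inequalities with barycentric asymmetry}\label{sec:bar}

\subsection{Proof of the barycentric inequalities}

Let $E$ be a competitor, and write $\delta=\delta(E)$. The statements to be
proved are invariant under translations along $L$, so we may assume that
Theorem~\ref{thm:Fraenkel} holds with $z=0$. Then \eqref{eq:S} gives
$S(E)\le C\delta$. Since $h>\frac12$ on $\{\gamma>2\}$,
Proposition~\ref{prop:Sob} gives the second of the two bounds
\begin{equation}\label{eq:tail}
 |E\Delta K|^2\le C\delta,\qquad |E\cap\{\gamma>2\}|\le C\delta^{\frac n{n-1}}.
\end{equation}
For $z\in L$, the set $K\Delta(K+z)$ is contained in $B_1(c)\Delta B_1(c+z)$, so
its measure is at most $C\min\{1,|z|\}$. By the triangle inequality and
\eqref{eq:key},
\begin{equation}\label{eq:anycenter}
 |E\Delta(K+z)|^2+\mu^2(E,z)\le C\big(\delta+\min\{1,|z|^2\}\big)
 \qquad\text{for all }z\in L.
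\end{equation}
It only remains to locate the barycenter.

\begin{proof}[Proof of the second inequality in Theorems~\ref{thm:cap} and~\ref{thm:cone}]
Let $\pi$ be the orthogonal projection onto $L$, and regard
$b=|K|^{-1}\int_E\pi x\de x$ as a point of $L$. By \eqref{eq:anycenter}, it is
enough to prove that
\begin{equation}\label{eq:b}
 \min\{1,|b|^2\}\le C(1+d)^{\frac{n-1}n}\delta.
\end{equation}
If $E\cap K=\emptyset$, then $4|K|^2\le C\delta$ by \eqref{eq:tail}, and
\eqref{eq:b} follows. Suppose now that $E$ meets $K$. Since $c\perp L$, we have
$|\pi x|\le\gamma(x)$ for all $x$, and $\int_K\pi x\de x=0$ by symmetry. In
particular $|\pi x|\le1$ on $K$, and hence $|\pi x|\le1+d$ on $E$. By
\eqref{eq:tail},
\[
 |K|\,|b|\le\int_{E\Delta K}|\pi x|\de x
 \le2\,|E\Delta K|+(1+d)\,|E\cap\{\gamma>2\}|
 \le C\delta^{\frac12}+C(1+d)\,\delta^{\frac n{n-1}}.
\]
Now \eqref{eq:b} follows from the inequality $\min\{1,s^2\}\le s^{\frac{n-1}n}$,
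applied with $s=(1+d)\delta^{\frac n{n-1}}$.
\end{proof}

The same argument applies to the truncated barycenter introduced in
\cite{CPP25}, with no bound on the diameter. Let
$\psi(t):=\max\{-100,\min\{t,100\}\}$.

\begin{corollary}[Truncated barycenter]\label{cor:trunc}
Let $E$ be a competitor, and let $x^*\in L$ satisfy
$\int_E\psi(x_i-x_i^*)\de x=0$ for $i=1,\dots,m$. Then
\[
 |E\Delta(K+x^*)|^2+\mu^2(E,x^*)\le C\,\delta(E).
\]
\end{corollary}

\begin{proof}
Translate $E$ and $x^*$ so that \eqref{eq:tail} holds. For $i\le m$, the function
$t\mapsto\int_K\psi(x_i-t)\de x$ is nonincreasing, and it equals $-t|K|$ for
$|t|\le1$. Hence
\[
 |K|\min\{1,|x_i^*|\}\le\Big|\int(\chi_K-\chi_E)\,\psi(x_i-x_i^*)\de x\Big|
 \le100\,|E\Delta K|\le C\delta^{\frac12}.
\]
The claim follows from \eqref{eq:anycenter}.
\end{proof}

\subsection{Sharpness of the dependence on the diameter}\label{sec:sharp}

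We use two distant components, as in \cite{GP24,CPP25}. Let $m\ge1$ and $d\ge6$.
Put $t:=d-2$ and $\varepsilon:=2/t\le\frac12$, and consider
\[
 E:=(1-\varepsilon)^{\frac1n}K\ \cup\ \big(\varepsilon^{\frac1n}K+te_1\big).
\]
The two pieces are at positive distance from each other. So $E$ is a competitor,
$\pi(E)$ has diameter at most $d$, and $b=\varepsilon te_1=2e_1$. The first piece
is disjoint from $K+b$. Therefore
\[
 |E\Delta(K+b)|\ge\tfrac12|K|,\qquad
 \delta(E)=\Big((1-\varepsilon)^{\frac{n-1}n}+\varepsilon^{\frac{n-1}n}-1\Big)\mathcal P(K)
 \le Cd^{-\frac{n-1}n}.
\]
Thus the power $\frac{n-1}n$ cannot be lowered in Theorem~\ref{thm:cap}, nor in
Theorem~\ref{thm:cone} when $m\ge1$.

\appendix

\section{Classical tools}\label{sec:app}

\begin{theorem}[{\cite{LP90}, see also \cite{FI13}}]\label{thm:Sobolev}
Let $\cone\subset\R^n$ be a closed convex cone with vertex at the origin and
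non-empty interior. Every measurable set $A\subset\cone$ of finite measure
satisfies
\[
 n|B_1\cap\cone|^{\frac1n}\,|A|^{\frac{n-1}n}\le P(A,\inte\cone).
\]
\end{theorem}

Since $n\ge2$, we have $P(A,\inte\cone)=P(A,\Omega)$. For a nonnegative
$v\in L^1(\Omega)$, Minkowski's inequality and the coarea formula then give the
Sobolev inequality
\begin{equation}\label{eq:Sobolev}
 \|v\|_{L^{\frac n{n-1}}(\Omega)}\le\int_0^\infty|\{v>t\}|^{\frac{n-1}n}\de t
 \le\frac{|Dv|(\Omega)}{n|B_1\cap\cone|^{\frac1n}},
\end{equation}
where
$|Dv|(\Omega)=\sup\{\int_\Omega v\dive X: X\in C^1_c(\Omega;\R^n),\ |X|\le1\}$.

\begin{lemma}[Piola identity]
Let $\Psi:U\to\Omega$ be a smooth diffeomorphism with $J=\det D\Psi>0$. For
$X\in C^1_c(\Omega;\R^n)$, the field $\widetilde X:=J(D\Psi)^{-1}(X\circ\Psi)$
satisfies
\begin{equation}\label{eq:Piola}
 \dive\widetilde X=J\,(\dive X)\circ\Psi.
\end{equation}
\end{lemma}

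\begin{proof}
For every $\varphi\in C^1_c(\Omega)$, the chain rule and a change of variables
give
$\int_U\scal{\nabla(\varphi\circ\Psi)}{\widetilde X}=\int_\Omega\scal{\nabla\varphi}X$.
Integrate by parts on both sides and change variables back.
\end{proof}

\end{document}
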